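# A short proof of the duality theorem for Anderson t-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a uniformizable t-motive over $\mathbb F_q[T]$ having a dual $M'$. Grishkov and Logachev proved, for zero nilpotent operator $N$, that $M'$ is uniformizable and that the lattices of $M$ and $M'$ are dual. This paper contains:

1. A short self-contained proof of their theorem (Theorem 4.1). It uses no meromorphic continuation, no residues and no Hodge–Pink structures. Their place is taken by one substitution $T=\theta$ in a convergent series and a count of dimensions.

2. The extension of the same argument to arbitrary $N$ (Theorem 5.1).

## 0. Introduction.

Anderson [A] attached to a uniformizable t-motive $M$ a lattice of periods $L(M)\subset \operatorname{Lie}(M)$. Duals were defined by Taguchi [T] for Drinfeld modules, and by Grishkov and Logachev [GL07] for t-motives. The main result of [GL07], Theorem 5, says that the lattice of the dual is the dual lattice.

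The earlier proofs identify $\operatorname{Lie}(M)$ with an object defined by the behaviour of the scattering matrix $\Psi$ of $M$ at $T=\theta$, a point outside its disc of convergence. In [GL07] this identification is Anderson's theorem on principal parts ([A], Proposition 3.3.2). It is used together with his criterion of uniformizability and his theorem that the periods span $\operatorname{Lie}(M)$ ([A], Corollary 3.3.6), and the proof ends with a block calculation on the residue matrices. The paper [GL18] carries this method over to $N\ne0$, under an additional condition. Hartl and Juschka [HJ] work over general coefficient rings. They prove that the Hodge–Pink structure of a uniformizable mixed abelian module agrees with that of its motive, and duality follows from the tensor properties of the latter.

We show that the identification can be skipped. It is enough to know that a linear relation between periods makes the corresponding combination of columns of $\Psi$ converge at $\theta$, and this follows at once from $\exp(z)=z+O(|z|^q)$. The pairing of the two lattices contains a factor vanishing at $\theta$. So the relations for $M$ are orthogonal to the relations for $M'$. Since $\dim M+\dim M'$ equals the rank, the two spaces of relations must then be orthogonal complements. The same count shows that the periods span both Lie spaces.

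This argument (4.4) is the contribution of the paper. The pairing in 4.3 is the one of [GL07], 5.3. The statements of Sections 2 and 3 are due to Anderson; we prove them in full, so that no work is left to a reference. The proof of Lemma 2.2 is the usual one ([HJ]; [M], Section 3), and the estimate (2.4) is also the starting point of Anderson's residue calculation. The determinant argument in Section 3 is a variant of that of Papanikolas ([Pa], Proposition 3.3.9); see also [BH], Section 4, and [GL21], Remark 1.7.5. Apart from general algebra, two facts are taken without proof: the existence of the exponential, which is needed to state the theorem, and Lang's theorem for $GL_r$.

Section 1 recalls the definitions. Section 2 turns periods into power series, and Section 3 proves the criterion of uniformizability. The main theorem is proved in Section 4. Section 5 treats $N\neq0$.

**Notations.**

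$\mathbb Z_\infty=\mathbb F_q[\theta]$ and $\mathbb R_\infty=\mathbb F_q((1/\theta))$. The field $\mathbb C_\infty$ is the completed algebraic closure of $\mathbb R_\infty$, with $|\theta|>1$.

$\mathbf A=\mathbb F_q[T]$ and $R=\mathbb C_\infty[T,\tau]$, where $T$ is central and $\tau c=c^q\tau$ for $c\in\mathbb C_\infty$.

Vectors are columns, $^t$ is transposition, and the norm of a vector or matrix is the largest absolute value of its entries.

$\mathbb T$ is the ring of series $h=\sum_{j\ge0}h_jT^j$ over $\mathbb C_\infty$ with $h_j\to0$. It is a left $R$-module, with $\tau h=h^{(1)}:=\sum h_j^qT^j$. The elements of $\mathbb T$ fixed by $\tau$ form $\mathbf A$.

$\mathbb T_\theta\subset\mathbb T$ is the subring defined by $h_j\theta^j\to0$. The substitution $T=\theta$ is a ring homomorphism $\mathbb T_\theta\to\mathbb C_\infty$.

$\Xi=\alpha\prod_{i\ge0}(1-T/\theta^{q^i})$, where $\alpha^{q-1}=-1/\theta$. The product shows that
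$$\Xi=(T-\theta)\,\Xi^{(1)},\qquad \Xi\in\mathbb T^*,\qquad \Xi,\ \Xi^{(1)}\in\mathbb T_\theta,\qquad \Xi(\theta)=0.\tag{0.1}$$

## 1. Definitions.

In Sections 1–3 the operator $N$ is arbitrary, except in 1.4.

**1.1. t-motives.** A t-motive of dimension $n$ and rank $r$ is a left $R$-module $M$ which has a basis $e=(e_1,\dots,e_n)^t$ over $\mathbb C_\infty[\tau]$ and a basis $f=(f_1,\dots,f_r)^t$ over $\mathbb C_\infty[T]$, and for which $T-\theta$ is nilpotent on $M/\tau M$. We write
$$Te=\mathfrak Ae,\qquad f=Fe,\qquad \tau f=Qf,$$
with matrices $\mathfrak A$, $F$ over $\mathbb C_\infty[\tau]$ and $Q$ over $\mathbb C_\infty[T]$. Let $D$ and $F_0$ be the constant terms of $\mathfrak A$ and $F$. Then $D=\theta I_n+N$, where $N$ is the nilpotent matrix of $T-\theta$ on $M/\tau M$.

The space $M/\tau M$ has dimension $n$, and as a $\mathbb C_\infty[T]$-module it is presented by the matrix $Q$. Hence
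$$\det Q=\gamma\,(T-\theta)^n,\qquad\gamma\in\mathbb C_\infty^*.\tag{1.1.1}$$
In particular $Q\in GL_r(\mathbb T)$.

**1.2. Periods.** By [A], Theorem 3 (see also [G], 5.9), there is a unique everywhere convergent series
$$\exp(z)=z+\sum_{i\ge1}C_i\,\tau^i z,\qquad z\in\mathbb C_\infty^n,\quad C_i\in M_n(\mathbb C_\infty),$$
such that $\exp(Dz)=\mathfrak A\exp(z)$. Its domain, with $T$ acting as $D$, is $\operatorname{Lie}(M)$. Its kernel is the $\mathbf A$-module of periods $L(M)$. The t-motive is *uniformizable* if $\exp$ is surjective. The other usual definitions are equivalent to this one, see Section 3.

The map $z\mapsto\exp(z)-z$ is additive and is $O(|z|^q)$, so it is a contraction near $0$. Therefore $\exp$ maps every sufficiently small ball around $0$ isometrically onto itself.

**1.3. Dual t-motives** ([GL07], 1.8, 1.13). Let $\mathfrak C$ be the Carlitz motive; it has $r=1$ and $Q=T-\theta$. A t-motive $M'$ is *dual* to $M$ if $M'=\operatorname{Hom}_{\mathbb C_\infty[T]}(M,\mathfrak C)$, with $(\tau m')(\tau m)=\tau(m'(m))$. Objects attached to $M'$ carry a prime, and $f'$ is the basis dual to $f$. For $m'=f'_i$, $m=f_j$ the condition reads $Q'Q^t=(T-\theta)I_r$. Using (1.1.1), we get
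$$Q^tQ'=(T-\theta)I_r,\qquad n+n'=r.\tag{1.3.1}$$
Further, $(T-\theta)f'=Q^t\tau f'$ has entries in $\tau M'$, so $N'=0$.

**1.4. Dual lattices** ([GL07], 2.1, 2.3). For $N=0$ we identify $\mathbf A$ with $\mathbb Z_\infty$ by $T\mapsto\theta$. A *lattice* in a finite-dimensional $\mathbb C_\infty$-space $V$ is a free $\mathbb Z_\infty$-submodule $L$ of finite rank such that

(a) the natural map $\varphi:L\otimes_{\mathbb Z_\infty}\mathbb C_\infty\to V$ is surjective;

(b) a basis of $L$ is linearly independent over $\mathbb R_\infty$.

Lattices $(L,V)$ and $(L',V')$ are *dual* if there is a perfect pairing $L\times L'\to\mathbb Z_\infty$ whose $\mathbb C_\infty$-bilinear extension makes $\operatorname{Ker}\varphi$ and $\operatorname{Ker}\varphi'$ the orthogonal complements of each other.

## 2. Periods as power series.

The bases $e$ and $f$ give two presentations of $M$. The first lemma compares them.

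**Lemma 2.1.** *Let $W$ be a left $R$-module. Consider the operators $\mathfrak A-T$ on $W^n$ and $\tau-Q$ on $W^r$.*

*(a) The map $x\mapsto Fx$ is an $\mathbf A$-linear isomorphism between their kernels.*

*(b) If one of the operators is surjective, so is the other.*

**Proof.** Right multiplication of rows gives a complex
$$0\to R^{1\times n}\xrightarrow{\ \mathfrak A-T\ }R^{1\times n}\xrightarrow{\ e\ }M\to0.$$
As a polynomial in $T$, the matrix $\mathfrak A-T$ has degree 1 and leading coefficient $-I_n$. So the first map is injective, and modulo its image every row is congruent to a row over $\mathbb C_\infty[\tau]$. Since $e$ is a basis over $\mathbb C_\infty[\tau]$, the complex is exact. Division with respect to $\tau$ gives in the same way a second free resolution
$$0\to R^{1\times r}\xrightarrow{\ \tau-Q\ }R^{1\times r}\xrightarrow{\ f\ }M\to0.$$
Thus both operators have kernel $\operatorname{Hom}_R(M,W)$ and cokernel $\operatorname{Ext}^1_R(M,W)$. A homomorphism $\psi$ corresponds to the columns $\psi(e)$ and $\psi(f)=F\psi(e)$. $\square$

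For $z\in\operatorname{Lie}(M)$ let
$$x_z=\sum_{j\ge0}\exp(D^{-j-1}z)\,T^j$$
be its Anderson generating function. It lies in $\mathbb T^n$, because
$$D^{-j}=\theta^{-j}\sum_{k<n}\binom{-j}{k}(N/\theta)^k=O(|\theta|^{-j}).$$

**Lemma 2.2.** *We have $(\mathfrak A-T)x_z=\exp(z)$. Conversely, if $x\in\mathbb T^n$ and $(\mathfrak A-T)x$ is constant, then $x=x_z$ for a unique $z$.*

**Proof.** The formula follows from $\mathfrak Ax_z=x_{Dz}=\exp(z)+Tx_z$.

For the converse write $x=\sum y_jT^j$. Then $y_j\to0$ and $\mathfrak Ay_{j+1}=y_j$ for $j\ge0$. For large $j$ we can write $y_j=\exp(z_j)$ with $z_j\to0$. Injectivity of $\exp$ near $0$ gives $Dz_{j+1}=z_j$ for large $j$. So $D^{j+1}z_j$ is eventually equal to a constant $z$. The equality $y_j=\exp(D^{-j-1}z)$ holds for large $j$, and applying $\mathfrak A$ we get it for all $j$. Uniqueness also follows from injectivity near $0$. $\square$

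Put
$$S=\{g\in\mathbb T^r:\ g^{(1)}=Qg\}.$$
By Lemma 2.2, the map $\lambda\mapsto x_\lambda$ identifies $L(M)$ with the kernel of $\mathfrak A-T$ on $\mathbb T^n$, and $x_{D\lambda}=Tx_\lambda$. Lemma 2.1(a) now gives an isomorphism of $\mathbf A$-modules
$$L(M)\xrightarrow{\ \sim\ }S,\qquad \lambda\mapsto g_\lambda:=Fx_\lambda.\tag{2.3}$$
Since $F\exp(z)=F_0z+O(|z|^q)$ near $0$, the coefficient of $T^j$ in $g_\lambda$ is
$$F\exp(D^{-j-1}\lambda)=F_0D^{-j-1}\lambda+O(|\theta|^{-qj})\qquad(j\to\infty).\tag{2.4}$$

## 3. Criterion of uniformizability.

**Proposition 3.1** (Anderson). *$M$ is uniformizable if and only if there is $\Psi\in GL_r(\mathbb T)$ with $\Psi^{(1)}=Q\Psi$. The columns of any such $\Psi$ form an $\mathbf A$-basis of $S$.*

**Proof.** Suppose that $\Psi$ exists. For $u\in\mathbb T^r$ we have
$$(\tau-Q)(\Psi u)=\Psi^{(1)}(u^{(1)}-u).$$
Hence $S=\Psi\mathbf A^r$. The map $u\mapsto u^{(1)}-u$ is surjective on $\mathbb T$: each equation $u_j^q-u_j=h_j$ has a root, and for $|h_j|<1$ we can take the root $-\sum_{i\ge0}h_j^{q^i}$, of absolute value $|h_j|$. So $\tau-Q$ is surjective on $\mathbb T^r$. By Lemma 2.1(b), $\mathfrak A-T$ is surjective on $\mathbb T^n$. In particular every constant vector has the form $(\mathfrak A-T)x$, and by Lemma 2.2 it is a value of $\exp$.

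Conversely, suppose that $\exp$ is surjective.

**3.1.1. A solution with non-zero determinant.** Lang's theorem [La] says that $U\mapsto U^{(1)}U^{-1}$ is surjective on $GL_r$ of an algebraically closed field containing $\mathbb F_q$. Choose $U\in GL_r(\mathbb C_\infty)$ with $U^{(1)}=Q(0)U$. By Lemma 2.1(a) for $W=\mathbb T/T\mathbb T$, each column of $U$ has the form $Fy$, where $y\in\mathbb C_\infty^n$ and $\mathfrak Ay=0$. Write $y=\exp(D^{-1}\lambda)$. Then $\exp(\lambda)=\mathfrak Ay=0$, so $g_\lambda\in S$, and $g_\lambda(0)=Fy$. We obtain a matrix $\Psi$ with columns in $S$ and $\Psi(0)=U$. In particular $\det\Psi\neq0$.

**3.1.2. A solution with minimal determinant is invertible.** Let $\xi=\beta\,\Xi^n$, where $\beta^{q-1}=1/\gamma$. By (0.1) and (1.1.1), $\xi\in\mathbb T^*$ and $\xi^{(1)}\det Q=\xi$. So for every square matrix $\Psi$ with columns in $S$, the element $\xi\det\Psi$ is fixed by $\tau$ and belongs to $\mathbf A$. Choose $\Psi$ for which $a=\xi\det\Psi$ is non-zero and of the least possible degree. We must show that $a$ is constant.

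If not, $a$ has a root $\zeta\in\overline{\mathbb F}_q$, and $\Psi(\zeta)v=0$ for some non-zero $v\in\mathbb C_\infty^r$. A series $h\in\mathbb T$ vanishing at $\zeta$ is divisible by $T-\zeta$ in $\mathbb T$, the $k$-th coefficient of the quotient being $\sum_{j>k}h_j\zeta^{j-k-1}$. Hence the $\mathbb C_\infty$-space
$$P=\{p\in\mathbb C_\infty[T]^r:\ \deg p<\deg a,\ \ \Psi p\in a\mathbb T^r\}$$
contains the non-zero element $av/(T-\zeta)$. It is stable under $\tau$, since $\Psi p^{(1)}=Q^{-1}(\Psi p)^{(1)}$.

Take a non-zero $p\in P$ with the fewest non-zero coefficients, scaled so that one of them is 1. Then $p^{(1)}-p\in P$ has fewer non-zero coefficients, so it is zero. Thus $p\in\mathbf A^r$, and $\Psi p/a\in S$. Choose $i$ with $p_i\ne0$ and replace the $i$-th column of $\Psi$ by $\Psi p/a$. This multiplies the determinant by $p_i/a$, so it replaces $a$ by $p_i$. Since $\deg p_i<\deg a$, we have a contradiction. $\square$

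**Remark 3.2.** Uniformizability is also often defined by the condition that $L(M)$ is free of rank $r$. Proposition 3.1 and (2.3) show that surjectivity of $\exp$ implies this condition. Conversely, $\lambda\mapsto\exp(D^{-1}\lambda)$ embeds $L(M)/TL(M)$ in the kernel of $\mathfrak A$ on $\mathbb C_\infty^n$. By Lemma 2.1(a) this kernel is isomorphic to $U\mathbb F_q^r$, so it has $q^r$ elements. If $L(M)$ is free of rank $r$, the kernel therefore lies in the image of $\exp$. This is all that 3.1.1 uses.

## 4. Main theorem.

**Theorem 4.1** ([GL07], Theorem 5). *Suppose that $M$ is a uniformizable t-motive with $N=0$, and that it has a dual $M'$. Then $M'$ is uniformizable, and $(L(M),\operatorname{Lie}(M))$ and $(L(M'),\operatorname{Lie}(M'))$ are dual lattices.*

**Remark 4.2.** The statement in [GL07] also assumes $N'=0$. This holds automatically by 1.3. Conditions 1.4(a), (b) will be proved along the way, for both $M$ and $M'$.

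**4.3. Proof: Step 1. The pairing.** Take $\Psi$ from Proposition 3.1 and define $\Psi'\in GL_r(\mathbb T)$ by
$$\Xi\,\Psi^t\,\Psi'=I_r.\tag{4.3.1}$$
By (0.1) and (1.3.1),
$$\Psi'^{(1)}=(T-\theta)\,\Xi^{-1}(Q^t)^{-1}(\Psi^t)^{-1}=Q'\Psi'.$$
So $M'$ is uniformizable, by Proposition 3.1. By the same proposition and (2.3), the columns of $\Psi$ and $\Psi'$ are $g_{\lambda_i}$ and $g'_{\lambda'_i}$ for some bases $\lambda_1,\dots,\lambda_r$ of $L(M)$ and $\lambda'_1,\dots,\lambda'_r$ of $L(M')$. Put
$$\langle\lambda,\lambda'\rangle=\Xi\,g_\lambda^t\,g'_{\lambda'}.$$
This pairing is $\mathbf A$-bilinear, and (4.3.1) says that $\langle\lambda_i,\lambda'_j\rangle=\delta_{ij}$. Hence it takes values in $\mathbf A$ and is perfect.

**4.4. Step 2. Relations between periods.** In these bases the $\mathbb C_\infty$-bilinear extension of the pairing is the standard form $c^tc'$ on $\mathbb C_\infty^r$. The kernels of $\varphi$ and $\varphi'$ are
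$$K=\Big\{c\in\mathbb C_\infty^r:\sum c_i\lambda_i=0\Big\},\qquad K'=\Big\{c'\in\mathbb C_\infty^r:\sum c'_i\lambda'_i=0\Big\}.$$
Let $c\in K$ and $c'\in K'$. By (2.4), the coefficient of $T^j$ in $\Psi c$ is
$$\theta^{-j-1}F_0\sum_ic_i\lambda_i+O(|\theta|^{-qj})=O(|\theta|^{-qj}).$$
So $\Psi c\in\mathbb T_\theta^r$, and likewise $\Psi'c'\in\mathbb T_\theta^r$. By (4.3.1),
$$c^tc'=\Xi\cdot(\Psi c)^t\,(\Psi'c').\tag{4.4.1}$$
All three factors on the right converge at $T=\theta$, and $\Xi(\theta)=0$. Therefore $c^tc'=0$.

Thus $K$ and $K'$ are orthogonal, which gives $\dim K+\dim K'\le r$. On the other hand, they are kernels of maps to spaces of dimensions $n$ and $n'$, so
$$\dim K\ge r-n,\qquad \dim K'\ge r-n'=n.$$
All three inequalities must be equalities. Hence $K$ and $K'$ are the orthogonal complements of each other, and $\varphi$, $\varphi'$ are surjective.

**4.5. End of the proof.** It remains to check 1.4(b). Suppose that $\sum b_i\lambda_i=0$, with $b_i\in\mathbb R_\infty$ not all zero. For $k\ge0$ write $\theta^kb_i=s_{ik}+u_{ik}$, with $s_{ik}\in\mathbb Z_\infty$, $u_{ik}\in\mathbb R_\infty$ and $|u_{ik}|<1$. The periods
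$$\sum_i s_{ik}\lambda_i=-\sum_i u_{ik}\lambda_i$$
take infinitely many values as $k$ grows, and they lie in a compact set. This is impossible: $\exp$ is injective near $0$, so the distances between distinct periods are bounded away from zero. The same argument applies to $M'$. $\square$

**Corollary 4.6.** *If $Z$ is a Siegel matrix of $M$, then $-Z^t$ is a Siegel matrix of $M'$.*

**Proof.** The hypothesis means that for some basis $\lambda_1,\dots,\lambda_r$ of $L(M)$ the first $n$ elements form a basis of $\operatorname{Lie}(M)$, and $\lambda_{n+i}=\sum_{j\le n}z_{ij}\lambda_j$. Use this basis and the dual basis of $L(M')$. Then $K$ is spanned by the rows of $(-Z\ \ I_{r-n})$, so $K'$ is spanned by the rows of $(I_n\ \ Z^t)$. That is, $\lambda'_{n+1},\dots,\lambda'_r$ form a basis of $\operatorname{Lie}(M')$, and $\lambda'_j=-\sum_iz_{ij}\lambda'_{n+i}$ for $j\le n$. $\square$

## 5. Case of arbitrary $N$.

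Let $\mu\ge1$, and let the t-motive $M'$ be the $\mu$-dual of $M$. This means that $\mathfrak C$ in 1.3 is replaced by $\mathfrak C^{\otimes\mu}$, so that $Q^tQ'=(T-\theta)^\mu I_r$. As in 1.3, we get $n+n'=r\mu$ and $N'^\mu=0$; by symmetry $N^\mu=0$. Both Lie spaces are therefore modules over $B=\mathbb C_\infty[T]/(T-\theta)^\mu$, and there are natural $B$-linear maps
$$\varphi:L(M)\otimes_{\mathbf A}B\to\operatorname{Lie}(M),\qquad \varphi':L(M')\otimes_{\mathbf A}B\to\operatorname{Lie}(M').$$
Their kernels are the images of the Hodge–Pink lattices modulo $(T-\theta)^\mu$. The following form of duality is the one considered in [GL18] and, in other terms, in [HJ].

**Theorem 5.1.** *If $M$ is uniformizable, then so is $M'$, and $\varphi$, $\varphi'$ are surjective. There is a perfect pairing $L(M)\times L(M')\to\mathbf A$ whose $B$-bilinear extension makes $\operatorname{Ker}\varphi$ and $\operatorname{Ker}\varphi'$ the annihilators of each other.*

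**Proof.** Step 1 holds with $\Xi^\mu$ in place of $\Xi$. Let $c,c'\in\mathbb C_\infty[T]^r$ represent elements of the two kernels, so that $\sum c_i(D)\lambda_i=0$. By (2.4), for $j\ge\deg c$ the coefficient of $T^j$ in $\Psi c$ is
$$F_0D^{-j-1}\sum_ic_i(D)\lambda_i+O(|\theta|^{-qj})=O(|\theta|^{-qj}).$$
The same holds for $\Psi'c'$. Formula (4.4.1), with $\Xi^\mu$, shows that the polynomial $c^tc'$ lies in $(T-\theta)^\mu\mathbb T_\theta$. Substituting $T=\theta$ and cancelling $T-\theta$, $\mu$ times in succession, we get $c^tc'=0$ in $B$.

The coefficient of $(T-\theta)^{\mu-1}$ in $c^tc'$ is a non-degenerate $\mathbb C_\infty$-bilinear form on $B^r$, a space of dimension $n+n'$. The two kernels are orthogonal for this form, and their dimensions are at least $n'$ and $n$. So these are their exact dimensions, $\varphi$ and $\varphi'$ are surjective, and the kernels are orthogonal complements for this form. An element annihilating one kernel for the $B$-valued pairing is also orthogonal to it for this form, and hence belongs to the other kernel. $\square$
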